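\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}
\title{$J$-holomorphic discs and the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\cc{\mathbb{C}}
\def\rr{\mathbb{R}}
\def\dd{\mathbb{D}}
\def\kk{\mathbb{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cll}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\co}{\mathcal O}
\newcommand{\crr}{\mathcal R}
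\newcommand{\ct}{\mathcal T}
\newcommand{\cx}{\mathcal X}
\newcommand{\gp}{\mathfrak p}
\newcommand{\pr}{\noindent{\it Proof:} }
\newcommand{\prof}[1]{\par\medskip\noindent{\it Proof of #1:} }

\begin{document}
\pagestyle{plain}

\begin{abstract}
We prove that a smooth CR diffeomorphism between real analytic hypersurfaces of real analytic almost complex manifolds is real analytic if the hypersurfaces contain no $J$-holomorphic disc. Neither integrability nor any condition on the Levi form is required. Formal equivalences converge and are determined by finite jets, and the same results hold for minimal almost CR manifolds of any codimension. Examples in $\rr^6$ show that a single $J$-holomorphic curve, or a target of larger dimension, is enough to produce divergent maps.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a real analytic almost CR manifold of dimension $N$. This means that $M$ carries a nonzero real analytic subbundle $T^JM$ of $TM$ and a real analytic endomorphism $J$ of $T^JM$ whose square is $-Id$. We write $A$ and $B$ for the eigenbundles of $J$ in $\cc\otimes T^JM$ with eigenvalues $i$ and $-i$. Their rank is the CR dimension of $M$. We do not assume that $[A,A]\subset A$. The main example is a real analytic hypersurface of a real analytic almost complex manifold $(\cx,J)$ of dimension $2n\geq4$, with $T^JM=TM\cap J\,TM$. On $\cx$, the Levi form of a real function $\psi$ is given, for a vector field $X$ of type $(1,0)$, by
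\begin{equation}\label{levi}
\cll_\psi(X)=\overline XX\psi+[X,\overline X]^{1,0}\psi .
\end{equation}

A map $f:M\to M'$ is CR if $df(A)\subset A'$. Written in coordinates, this condition also makes sense for formal maps $(M,p)\to(M',p')$. A $J$-holomorphic disc in $M$ is a CR map from the unit disc $\dd\subset\cc$ to $M$, and we say that $M$ \emph{contains no disc} if all such maps are constant. We call $M$ \emph{minimal} at $p$ if the sections of $T^JM$ and their iterated brackets span $T_pM$. Smooth means $C^\infty$, and flat means vanishing to infinite order.
\par\medskip
For hypersurfaces of $\cc^n$, one of the main reasons to ask whether $M$ contains a disc is the reflection principle. Lewy \cite{Lew} and Pinchuk \cite{Pin} proved that CR diffeomorphisms between strictly pseudoconvex real analytic hypersurfaces are real analytic. By the work of Baouendi, Jacobowitz and Treves \cite{BJT}, Baouendi and Rothschild \cite{BR}, and Diederich and Forn\ae ss \cite{DF2}, this remains true for smooth CR diffeomorphisms when the hypersurfaces merely contain no disc. Formal equivalences then converge \cite{BER}. Later it was shown that minimality and Levi nondegeneracy on a dense set are sufficient (Merker \cite{Me1,Me2}, see also Mir \cite{Mir}). Lamel and Mir \cite{LM} proved that every formal CR map from a minimal real analytic generic submanifold into a real analytic set without discs converges, whatever the dimensions. These results rest on Segre varieties, which are the leaves of $A$ and $B$ in the complexification of $M$.

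When $J$ is not integrable, these leaves do not exist, and the discs in $M$ behave differently. Alexandre and Mazzilli \cite{AM} showed that Freeman's foliation theorem fails. Bonneau and Mazzilli \cite{BM1,BM2} studied the existence of discs by means of exterior differential systems and showed that their union need not be closed. A reflection principle is known for discs attached to totally real submanifolds \cite{IS}. For CR maps between non-integrable hypersurfaces, the results known to us require a nondegenerate Levi form. Zaitsev \cite{Za1} proved analyticity and determination by $2$-jets for strongly nondegenerate structures, which include the strictly pseudoconvex ones; see also \cite{Za2} and Peyron \cite{Pey}.

Beyond this case some restriction is needed, because the theorems of Merker and of Lamel and Mir both fail.

\begin{theorem}\label{examples}
\begin{enumerate}[(i)]
\item There are real analytic almost complex structures $J_1$, $J_2$ on $\rr^6$, a real analytic hypersurface $M$, and a smooth CR diffeomorphism $(M,J_1)\to(M,J_2)$ whose Taylor series at $0$ diverges. For both structures, $M$ is minimal, and it is strictly pseudoconvex outside a single holomorphic curve.
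\item There are a real analytic almost complex structure on $\rr^6$, a pseudoconvex real analytic hypersurface $M'$ which contains no disc, and a germ of smooth CR embedding of the sphere $S^3\subset\cc^2$ into $M'$ whose Taylor series diverges.
\end{enumerate}
\end{theorem}

The first example contains a disc, and in the second the dimensions differ. Our main result says that, in equal dimensions, the absence of discs gives the reflection principle for every almost CR structure.

\begin{theorem}\label{main}
Let $M$ and $M'$ be real analytic almost CR manifolds with the same dimension and the same CR dimension, and let $p\in M$, $p'\in M'$. Assume that $M'$ is minimal at $p'$ and that some neighborhood of $p'$ in $M'$ contains no disc. Then:
\begin{enumerate}[(i)]
\item every formal CR map $(M,p)\to(M',p')$ whose Jacobian determinant is not the zero series converges;
\item every germ of smooth CR map $(M,p)\to(M',p')$ whose Jacobian determinant is not flat at $p$ is real analytic;
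\item there is an integer $k$, depending only on $(M',p')$, such that invertible formal CR maps $(M,p)\to(M',p')$ are determined by their $k$-jets.
\end{enumerate}
\end{theorem}

For hypersurfaces, minimality follows from the absence of discs. Indeed, by Nagano's theorem \cite{Nag}, a non-minimal point lies on an integral manifold of $T^JM$. This is an almost complex manifold, so it contains discs through all its points \cite{NW}.

For boundaries of domains, plurisubharmonic functions can replace the hypothesis on discs.

\begin{theorem}\label{domains}
Let $\Omega$ and $\Omega'$ be relatively compact domains with smooth real analytic boundaries in real analytic almost complex manifolds of dimension $2n\geq4$. Assume that there is a smooth strictly plurisubharmonic function near each of the two boundaries. Let $F:\Omega\to\Omega'$ be a proper $(J,J')$-holomorphic map, smooth on $\overline\Omega$. If $F$ is a diffeomorphism from $\overline\Omega$ onto $\overline{\Omega'}$, or if $\Omega'$ is pseudoconvex, then $F$ extends to a real analytic $(J,J')$-holomorphic map on a neighborhood of $\overline\Omega$.
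\end{theorem}

Smoothness up to the boundary is a hypothesis here, and we do not prove it for weakly pseudoconvex domains. It is automatic for biholomorphisms between domains which have strictly plurisubharmonic defining functions, by the theorem of Gaussier and Sukhov \cite{GS}.
\par\medskip
In place of Segre varieties we use the linear system satisfied by the infinitesimal automorphisms of $M'$. The central step is Theorem \ref{mero}: all its local solutions near $p'$ extend meromorphically to one fixed complex neighborhood of $p'$. The system is singular along the complex set where $A$ contains certain degenerate directions. We show that, along a divisor to which these directions are transversal, the solutions have only poles. The tool for this is the involutivity of characteristic varieties. If the degenerate directions are tangent to a divisor, a maximum principle carries them back from the complexification to $M'$ and produces a disc (Proposition \ref{discs}).

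It follows that the linearization of the CR equations at a formal map $f$ has a full set of solutions which are quotients of formal series. On a generic line, $f$ then solves a differential equation with a regular singular point, and this gives convergence. A uniqueness argument identifies a smooth map with the sum of its Taylor series.
\par\medskip
Section \ref{sec2} contains the examples of Theorem \ref{examples}. The discs are constructed in Section \ref{sec3}, and the infinitesimal automorphisms are studied in Section \ref{sec4}. Theorems \ref{main} and \ref{domains} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Counter-examples to the theorems of Merker and of Lamel and Mir}\label{sec2}
We build Euler's differential equation into an almost complex structure. Irregular singular points were used by Kossovskiy and Shafikov \cite{KS} and by Kossovskiy and Lamel \cite{KL} to produce divergent and non-analytic CR maps of non-minimal hypersurfaces of $\cc^2$. A singular holomorphic foliation is built into an almost complex structure, for another purpose, in \cite{BM2}.

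\prof{Theorem \ref{examples}}
Let $\omega$ be a holomorphic $1$-form in the variables $(x,y)\in\cc^2$. On $\cc^3=\rr^6$, with coordinates $(x,y,\zeta)$, let $J_\omega$ be the structure whose $(1,0)$-forms are spanned by $dx$, $dy$ and $d\zeta-\overline\omega$. A map $\gamma(t)=(x,y,\zeta)$ is $J_\omega$-holomorphic if and only if $x$ and $y$ are holomorphic and $\zeta_{\bar t}=\overline{\omega(x',y')}$. In that case $\zeta$ is harmonic. So, for a polynomial $P(x,y)$ and $\rho=|\zeta|^2-\im P$,
\begin{equation}\label{lap}
(\rho\circ\gamma)_{t\bar t}=|\zeta_t|^2+|\omega(x',y')|^2 .
\end{equation}
Thus $\rho$ is plurisubharmonic. Along a disc contained in $\{\rho=0\}$, we have $\omega(x',y')=0$, and $\zeta$ and $P$ are constant.

Let $\Sigma$ be the closed sector $-\pi/4\leq\arg x\leq5\pi/4$, and put
$$e(x)=\int_0^\infty\frac{x\exp(-s)}{1-isx}\,ds .$$
On $\Sigma$ we have $|1-isx|\geq1/\sqrt2$. Hence $e$ is holomorphic inside $\Sigma$ and smooth on $\Sigma$, and we extend it to a smooth function on $\cc$. Its Taylor series $\sum k!\,i^kx^{k+1}$ diverges. An integration by parts gives $ix^2e'=e-x$ on $\Sigma$. We set
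$$\omega_1=ix^2dy-y\,dx,\qquad \omega_2=ix^2dy-(y-x)\,dx,\qquad J_k=J_{\omega_k}.$$

(i) Take $P=x$, so that $M=\{\im x=|\zeta|^2\}$. If $\gamma$ is tangent to $M$ at a point where (\ref{lap}) vanishes, then $x'=0$ and $x^2y'=0$ at that point. So, for both structures, $M$ is strictly pseudoconvex outside the holomorphic curve $\{x=\zeta=0\}$. It therefore contains no complex hypersurface, and it is minimal. On $\{x\in\Sigma\}$, the map $F(x,y,\zeta)=(x,y+e(x),\zeta)$ satisfies $F^*\omega_2=\omega_1$. Its restriction to $M$ is the required diffeomorphism.

(ii) Take the structure $J_2$ and $M'=\{\im(x+y^2)=|\zeta|^2\}$. Along a disc in $M'$ we have $x=c-y^2$ for a constant $c$, and
$$\bigl(i(c-y^2)^2+2y(y-c+y^2)\bigr)y'=0 .$$
The first factor is a nonzero polynomial in $y$, so the disc is constant.

Let $\chi$ be the smooth local inverse of $x\mapsto x+e(x)^2$. It is tangent to the identity, so it sends small $w\neq0$ with $\im w\geq0$ into the interior of $\Sigma$, and it is holomorphic at these points. On $\{\im w\geq0\}$, the map $F(z,w)=(\chi(w),e(\chi(w)),z)$ satisfies $F^*\omega_2=0$. It is therefore a smooth CR embedding of $\{\im w=|z|^2\}$ into $M'$ near $0$. If the Taylor series of $\chi$ and $e\circ\chi$ both converged, so would that of $e$.\qed

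\section{Existence of $J$-holomorphic discs in degenerate directions}\label{sec3}
We use analytic coordinates in which $M$ is an open subset of $\rr^N$ and $p=0$. Choose a real analytic complement $R$ of $T^JM$. On a small ball $U\subset\cc^N$ centered at $0$, the bundles $A$, $B$ and $\cc\otimes R$ extend to holomorphic subbundles $A$, $B$, $R$ of $TU$, with $\overline{A_x}=B_{\bar x}$ and $\overline{R_x}=R_{\bar x}$. We put $C=A\oplus R$ and denote the projections by $P_A$, $P_B$, $P_R$, $P_C$. The letters $X$ and $Y$ stand for holomorphic sections of $A$ and $B$, and $D_v$ is the derivative in the direction $v$. A \emph{$B$-curve} is a holomorphic curve tangent to $B$.

For a section $v$ of $C$, put $\nabla_Yv=P_C[Y,v]$. This is linear over functions in $Y$, so it defines a parallel transport in $C$ along $B$-curves. Explicitly, $v$ is parallel along $\beta$ when
\begin{equation}\label{parallel}
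P_Cv'+(D_vP_C)\beta'=0 .
\end{equation}
We identify $C^*$ with the bundle of $1$-forms which vanish on $B$. Then $\nabla_Y\theta=(L_Y\theta)\circ P_C$, where $L_Y$ is the Lie derivative. Let $\ci$ be the smallest $\co$-submodule of $\co(C^*)$ which contains the forms vanishing on $A\oplus B$ and is stable under all the $\nabla_Y$. Since $\co_0$ is Noetherian, $\ci$ is finitely generated after shrinking $U$. We set
$$K_x=\{v\in C_x:\ \theta(v)=0\text{ for all }\theta\in\ci_x\}\subset A_x,\qquad Z=\{x\in U:\ K_x\neq0\}.$$
The elements of $K_x$ are the \emph{degenerate directions}. In the integrable case, $K_p=0$ is the usual condition of finite nondegeneracy.

If $v$ is parallel along a $B$-curve, the values on $v$ of generators of $\ci$ solve a homogeneous linear differential system. So parallel transport preserves $K$. Conversely, if the transports of $v$ along all short broken $B$-curves stay in $A$, differentiation along successive flows shows that $v\in K$. For a section of $A$, being parallel means $[Y,v]\in B$. Hence $K$ does not depend on $R$.

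An analytic set is \emph{$B$-invariant} if the local flows of the sections of $B$ preserve it, or equivalently if these sections preserve its ideal sheaf. The set $Z$ and its irreducible components are $B$-invariant. For a $B$-invariant analytic set $W$, let $W^\sharp$ consist of the singular points of $W$ and of the points at which $\dim(K_x\cap T_xW)$ is not locally constant. This is a nowhere dense analytic subset of $W$. It is $B$-invariant, because parallel transport preserves $K$ and, over the regular part of $W$, the bundle $C\cap TW$.

\begin{definition}
A $B$-invariant analytic set $W$ is \emph{ruled} if $K_x\cap T_xW\neq0$ at all its regular points. We denote by $\ce(M)$ the set of points of $M$ through which passes a ruled germ of pure codimension $0$ or $1$.
\end{definition}

If $Z=U$, then $M\cap U\subset\ce(M)$. Otherwise a ruled hypersurface germ is a union of branches of $Z$, and the components of $Z$ containing these branches are ruled, by analytic continuation. So $\ce(M)\cap U$ is the real part of the union of the ruled hypersurface components of $Z$. In particular $\ce(M)$ is closed. Moreover, if $p\notin\ce(M)$, we can shrink $U$ so that it contains no ruled germ of codimension $0$ or $1$.

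\begin{proposition}\label{discs}
\begin{enumerate}[(i)]
\item Every neighborhood in $M$ of a point of $\ce(M)$ contains a nonconstant $J$-holomorphic disc.
\item If $M$ is a compact real analytic hypersurface of $(\cx,J)$ and there is a smooth strictly plurisubharmonic function near $M$, then $\ce(M)=\emptyset$.
\end{enumerate}
\end{proposition}

The proof needs two lemmas. Define a holomorphic bilinear map by
$$\Gamma_x(v,b)=-(D_bP_B)v-(D_vP_C)b .$$

\begin{lemma}\label{goursat}
Let $\gamma$ and $\beta$ be germs of holomorphic curves with $\gamma(0)=\beta(0)$, $\gamma'\in K$ and $\beta'\in B$. There is a unique holomorphic germ $u(z,w)$ such that
$$u(z,0)=\gamma(z),\quad u(0,w)=\beta(w),\quad u_z\in C,\quad u_w\in B .$$
It satisfies $u_z\in K$ and $u_{zw}=\Gamma_u(u_z,u_w)$.
\end{lemma}
\pr Differentiating $P_Bu_z=0$ in $w$ and $P_Cu_w=0$ in $z$ gives $u_{zw}=\Gamma_u(u_z,u_w)$. With the data $\gamma$ and $\beta$ this is a Goursat problem, and Picard iteration on $(u,u_z,u_w)$ gives it a unique solution on a small bidisc. For this solution put $a_1=P_Bu_z$ and $a_2=P_Cu_w$. A projection satisfies $(1-P)DP=(DP)P$, so
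$$\partial_wa_1=-\partial_za_2=(D_{u_w}P_B)a_1-(D_{u_z}P_C)a_2 .$$
As $a_1(z,0)=a_2(0,w)=0$, the pair $(a_1,a_2)$ can have no nonzero homogeneous term of lowest degree. So $a_1=a_2=0$. Finally, $\partial_z(P_Cu_w)=0$ is equation (\ref{parallel}) for $u_z$ along the curves $w\mapsto u(z,w)$. Hence $u_z\in K$.\qed
\par\medskip
We record a reality property of $\Gamma$. Differentiating $P_BX=P_CY=0$ gives
\begin{equation}\label{gamma}
\Gamma(X,Y)=D_YX+P_C[X,Y].
\end{equation}
If $X(x)\in K_x$, then $P_R[X,Y](x)=0$, since $\theta([X,Y])=(\nabla_Y\theta)(X)$ for every $\theta$ vanishing on $A\oplus B$. So $\Gamma$ agrees on $K_x\times B_x$ with the tensor
$$\Gamma^0(X,Y)=\Gamma(X,Y)-\tfrac12P_R[X,Y]=\tfrac12(D_YX+D_XY)+\tfrac12(P_A-P_B)[X,Y].$$
The last expression shows that $\overline{\Gamma^0_x(v,b)}=\Gamma^0_{\bar x}(\bar b,\bar v)$. Consequently, uniformly for $x$ near $0$, for unit vectors $v\in K_x$ and for $b=P_B(x)\bar v$,
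\begin{equation}\label{real}
b-\bar v=O(|\im x|),\qquad \im\Gamma_x(v,b)=O(|\im x|).
\end{equation}
For a smooth real function $\varphi$ on $M$, a point $q\in M$ and $v\in K_q$, we may thus define the real number
$$\Lambda_\varphi(v)=D^2\varphi_q(v,\bar v)+d\varphi_q(\Gamma_q(v,\bar v)).$$

\begin{lemma}\label{max}
Let $W$ be ruled and let $q\in W\cap M$. If $\Lambda_\varphi>0$ on $K_q\setminus\{0\}$, then the restriction of $\varphi$ to $W\cap M$ does not have a local maximum at $q$.
\end{lemma}
\pr Suppose that it does. Subtracting $|x-q|^4$ from $\varphi$, we may assume that the maximum is strict on $W\cap M\cap\overline Q$, where $Q\subset\cc^N$ is a small ball centered at $q$. Let $g$ be a column of generators of the ideal of $W^\sharp$ near $\overline Q$, with $|g|\leq1$. By invariance, there is a holomorphic matrix valued $1$-form $\Theta$ with $dg(b)=\Theta(b)g$ for $b\in B$.

Let $x\in Q\cap W\setminus W^\sharp$. Near $x$, $K\cap TW$ is a nonzero holomorphic bundle. So there is a curve $\gamma$ in $W$, tangent to $K$, with $\gamma(0)=x$ and with $v=\gamma'(0)$ of length $1$. Take a $B$-curve $\beta$ through $x$ with $\beta'(0)=b=P_B(x)\bar v$. Let $u$ be given by Lemma \ref{goursat}, and put $s(z)=u(z,\bar z)$. This map takes values in $W$, and at $z=0$
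$$s_z=v,\qquad s_{\bar z}=b,\qquad s_{z\bar z}=\Gamma_x(v,b).$$
We claim that, if $Q$ is small, there are $c,\kappa>0$, independent of $x$ and of $\tau>0$, such that at $z=0$
\begin{equation}\label{three}
\bigl(\varphi(\re s)\bigr)_{z\bar z}\geq c,\quad
\Bigl(\log\bigl(1+\tfrac{|\im s|^2}\tau\bigr)\Bigr)_{z\bar z}\leq\kappa,\quad
\bigl(\log|g(s)|^2\bigr)_{z\bar z}\geq-\kappa .
\end{equation}

The first quantity is a continuous function of $(x,v)$, equal to $\Lambda_\varphi(v)$ for $x=q$. Since $K$ is closed in $TU$, the first inequality follows. By (\ref{real}), $(\im s)_z$ and $(\im s)_{z\bar z}$ are $O(|\im x|)$ at $0$. So $(|\im s|^2)_{z\bar z}=O(|\im x|^2)$, which gives the second inequality. For the third, $G=g\circ s$ satisfies $G_{\bar z}=aG$ with $a=\Theta_s(s_{\bar z})$, and $a(0)$, $a_z(0)$ are uniformly bounded. With $H=G_z+a^*G$ we compute
$$(|G|^2)_z=\langle H,G\rangle,\qquad(|G|^2)_{z\bar z}=|H|^2-|a^*G|^2+|aG|^2+2\re\langle a_zG,G\rangle .$$
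The Cauchy--Schwarz inequality gives $(\log|G|^2)_{z\bar z}\geq-\|a\|^2-2\|a_z\|$. This proves (\ref{three}).

Fix $0<\varepsilon<c/(2\kappa)$ and put $\varphi_\tau(x)=\varphi(\re x)-\varepsilon\log(1+|\im x|^2/\tau)$. As $\tau$ decreases to $0$, $\varphi_\tau$ decreases, at each point of the compact set $W\cap\partial Q$, to a limit smaller than $\varphi(q)$. So we can fix $\tau$ with $\sup_{W\cap\partial Q}\varphi_\tau<\varphi(q)=\varphi_\tau(q)$. The set $W\setminus W^\sharp$ is dense in $W$. Hence, for small $\delta\in(0,\varepsilon)$, the function $\varphi_\tau+\delta\log|g|^2$ attains its maximum over $W\cap\overline Q$ at a point $x\in Q\setminus W^\sharp$. By (\ref{three}), its composition with the corresponding map $s$ has positive Laplacian at $0$. This is a contradiction.\qed

\prof{Proposition \ref{discs}}
(i) Let $W$ be a ruled set through $p\in M$. Let $W_0$ be minimal among the $B$-invariant analytic germs at $p$ which contain the germ of $W\cap M$. By minimality, there are points $q\in(W\cap M)\setminus W_0^\sharp$ arbitrarily close to $p$. Near such a point, $W_0$ is a manifold, given by equations $h_j=0$ with independent differentials.

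Suppose that $K_q\cap T_qW_0=0$, and consider $\varphi=\lambda\sum|h_j|^2-|x-q|^2$ on $M$. Its restriction to $W\cap M$ has a local maximum at $q$. On the other hand $d\varphi_q=0$, so $\Lambda_\varphi(v)\geq\lambda\sum|dh_j(v)|^2-2|v|^2$. For large $\lambda$ this is positive on $K_q\setminus\{0\}$, which contradicts Lemma \ref{max}.

Thus $K\cap TW_0$ is a nonzero bundle near $q$, and there is an immersed curve $\gamma$ tangent to $K$ through the real point $q$. Apply Lemma \ref{goursat} with $\beta(w)=\overline{\gamma(\bar w)}$. Since $u_z\in A$ and $u_w\in B$, the map $\overline{u(\bar w,\bar z)}$ solves the same problem as $u$, so the two are equal. Hence $s(z)=u(z,\bar z)$ takes values in $M$. As $s_z\in A$, a restriction of $s$ is a nonconstant $J$-holomorphic disc.

(ii) Let $\psi$ be strictly plurisubharmonic near $M$. If $X(q)=v\in K_q$, then $[X,\overline X](q)\in A_q\oplus B_q$. So (\ref{levi}) and (\ref{gamma}) give $\Lambda_\psi(v)=\cll_\psi(v)$. If the compact set $\ce(M)$ were not empty, $\psi$ would attain a maximum on it at some point $q$. A ruled set $W$ of pure codimension $0$ or $1$ through $q$ satisfies $W\cap M\subset\ce(M)$, and this contradicts Lemma \ref{max}.\qed

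\section{Meromorphic extension of infinitesimal automorphisms}\label{sec4}
An \emph{infinitesimal automorphism} is a holomorphic or meromorphic vector field $V$, on an open subset of $U$, such that $[X,V]\in A$ and $[Y,V]\in B$ for all $X$ and $Y$. In terms of holomorphic $1$-forms $\theta$, this is the linear system
\begin{equation}\label{inf}
\begin{aligned}
X(\theta(V))&=(L_X\theta)(V)&&\text{if }\theta|_A=0,\\
Y(\theta(V))&=(L_Y\theta)(V)&&\text{if }\theta|_B=0.
\end{aligned}
\end{equation}
A \emph{consequence} of a linear system over a field is a linear combination, with coefficients in that field, of its equations and their derivatives.

\begin{theorem}\label{mero}
Assume that $M$ is minimal at $p$ and that $p\notin\ce(M)$. If $U$ is small enough, there are meromorphic infinitesimal automorphisms $V_1,\ldots,V_d$ on $U$, linearly independent over $\cc$, such that:
\begin{enumerate}[(i)]
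\item every germ of infinitesimal automorphism, at any point of $U$, is a linear combination of the $V_i$ with constant coefficients;
\item over the field of meromorphic germs at $p$, every linear differential operator which annihilates $V_1,\ldots,V_d$ is a consequence of (\ref{inf}).
\end{enumerate}
\end{theorem}

Let $\cd$ be the sheaf of holomorphic differential operators on $U$, and let $\cd_k$ consist of those of order at most $k$. We use the following standard facts on coherent $\cd$-modules; see \cite{Kas}.
\begin{enumerate}[(D1)]
\item A good filtration induces a good filtration on a coherent submodule. Locally, each of two good filtrations is contained in a shift of the other.
\item The ideal of the functions vanishing on the characteristic variety is closed under the Poisson bracket (Sato, Kawai and Kashiwara \cite{SKK}; Gabber \cite{Gab}).
\item A module whose characteristic variety lies in the zero section of $T^*U$ is a vector bundle with a flat connection.
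\end{enumerate}

Let $\cn$ be the $\cd$-module generated by the components of an unknown field $V$, subject to the relations (\ref{inf}). Holomorphic infinitesimal automorphisms are the $\cd$-linear maps $\cn\to\co$. Let $F_0$ be the $\co$-module of all the elements $\theta(V)$. The modules $F_k=\cd_kF_0$ form a good filtration. We set
$$\cb=\{\theta(V):\ \theta|_A=0\},$$
and we let $\cg$ be the smallest $\co$-submodule of $\cn$ which contains $\cb$ and is stable under the sections of $B$.

For $\theta\in\co(C^*)$, the form $L_Y\theta-\nabla_Y\theta$ vanishes on $C$. So (\ref{inf}) gives $Y(\theta(V))-(\nabla_Y\theta)(V)\in\cb$, and by induction
\begin{equation}\label{ing}
\theta(V)\in\cg\qquad\text{for all }\theta\in\ci .
\end{equation}

Now fix a point $x\in U$ and a germ $X$ of section of $A$ at $x$. In the stalk at $x$, define for $j\in\mathbb Z$
$$G_j=\{m\in\cn_x:\ X^sm\in F_{s+j}\text{ for all large }s\}.$$
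This is an elementary version of the microlocal order filtration of \cite{SKK} on the set where the symbol $\sigma(X)$ does not vanish. The next lemma says that differentiation along $B$ does not raise this order. It is the substitute for the integrability of $B$.

\begin{lemma}\label{order}
We have $\cb\subset G_{-1}$. If $Xm\in G_j$, then $m\in G_{j-1}$. Each $G_j$ is an $\co_x$-module stable under the sections of $B$. In particular, $\cb\subset G_j$ implies $\cg\subset G_j$.
\end{lemma}
\pr The first assertion holds because $X\cb\subset F_0$. The second is immediate, as is $F_j\subset G_j$. For $P\in\cd_k$ we have
\begin{equation}\label{comm}
X^sP=\sum_{i=0}^s\binom si(\ad X)^i(P)\,X^{s-i},\qquad(\ad X)^i(P)\in\cd_k .
\end{equation}
Apply this to $m\in G_j$. The terms in which $s-i$ exceeds a fixed bound lie in $F_{s+j+k}$, and the others lie in some $F_l$ with $l$ independent of $s$. Therefore $\cd_kG_j\subset G_{j+k}$.

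Let $Y$ be a section of $B$. Then $Y\cb\subset\cd_1G_{-1}\subset G_0$, and $Y(\theta(V))\in F_0$ when $\theta|_B=0$. Since $A\cap B=0$, it follows that $YF_0\subset G_0$. Writing $YP=PY+[Y,P]$, we deduce $YF_k\subset G_k$ for all $k$.

Finally let $m\in G_j$, choose $s$ with $X^sm\in F_{s+j}$, and use (\ref{comm}) with $P=Y$. The term $i=0$ lies in $YF_{s+j}\subset G_{s+j}$. The terms $i\geq1$ lie in $\cd_sG_j\subset G_{s+j}$. So $X^sYm\in G_{s+j}$, and $Ym\in G_j$ by the second assertion.\qed

\prof{Theorem \ref{mero}}
We choose $U$ so that it contains no ruled germ of codimension $0$ or $1$, and so that $A\oplus B$ and its brackets span $TU$. In particular $Z\neq U$. Exchanging $A$ and $B$ replaces $Z$ by its conjugate $Z^*=\{\bar x:\ x\in Z\}$.

\smallskip
\noindent{\it Step 1: outside $Z\cup Z^*$, the module $\cn$ is a flat vector bundle.}
If $x\notin Z$, then $\ci_x=\co(C^*)_x$. By (\ref{ing}) and Lemma \ref{order}, $F_0\subset\cg\subset G_{-1}$, whichever $X$ was chosen. So, for large $s$, $X^s$ sends the components of $V$ into $F_{s-1}$. Hence $\sigma(X)$ vanishes on the characteristic variety near $x$. If $x\notin Z^*$, the same holds for every $\sigma(Y)$. By (D2), the symbols of all iterated brackets vanish on the characteristic variety. It therefore lies in the zero section, and (D3) applies.

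\smallskip
A hypersurface contained in $Z\cap Z^*$ would be invariant under both $A$ and $B$, which minimality forbids. No hypersurface component of $Z$ is ruled. So there is an analytic set $\Sigma\subset U$ of codimension at least $2$ such that every $x\in Z\setminus\Sigma$ has the following properties: $x\notin Z^*$, the set $Z$ is near $x$ a smooth hypersurface $\{t=0\}$ with $dt\neq0$, and $K_x\cap T_xZ=0$. We take $\Sigma$ invariant under conjugation.

\smallskip
\noindent{\it Step 2: each $x\in Z\setminus\Sigma$ is the center of a ball $Q$ to which every germ of holomorphic solution at a point of $Q\setminus Z$ extends meromorphically.}
Here $K_x$ is a line transversal to $Z$. Choose forms $\theta_1,\ldots,\theta_r\in\ci_x$ which are independent at $x$, include a frame of the forms vanishing on $A\oplus B$, and cut out $K_x$ in $C_x$. Their common kernel in $C$ is a line subbundle of $A$. Let $X$ span it. Then $Xt\neq0$ near $x$.

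If $\theta|_A=0$, then $(L_X\theta)(X)=0$. So $L_X\theta$ is a holomorphic combination of the $\theta_i$ and of forms vanishing on $C$. By (\ref{inf}) and (\ref{ing}),
$$X\cb\subset\cg .$$
If $\cb\subset G_j$, Lemma \ref{order} now gives $X\cb\subset G_j$, and then $\cb\subset G_{j-1}$. Consequently $\cb\subset G_j$ for every $j\in\mathbb Z$.

Consider the submodule $\cn_1=\cd\cb$. By (D1), there is $l$ such that $F_k\cap\cn_1\subset\cd_{k+l}\cb$ at $x$ for all $k$. Taking $j=-l-1$, we see that, for large $s$, $X^s$ sends a finite set of generators of $\cb$ into $\cd_{s-1}\cb$. So $\sigma(X)$ vanishes on the characteristic variety of $\cn_1$ near $x$. By Step 1, so do the functions $t\xi_i$, where the $\xi_i$ are the fiber coordinates of $T^*U$. By (D2), so do the functions
$$\{\sigma(X),t\xi_i\}=(Xt)\,\xi_i+t\,\{\sigma(X),\xi_i\}.$$
Hence this variety lies in the zero section, also over $t=0$. Thus $\cn_1$ is a flat vector bundle on a ball $Q$ centered at $x$.

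The coherent sheaf $\co(C^*)/\ci$ is supported on $Z$. By the Nullstellensatz and (\ref{ing}), after shrinking $Q$ there is $k$ such that $t^kF_0\subset\cn_1$ on $Q$. A germ of solution $V$ at a point of $Q\setminus Z$ restricts to a germ of $\cd$-linear map $\cn_1\to\co$, and such a germ extends to $Q$. So $t^kV$ extends holomorphically to $Q$.

\smallskip
\noindent{\it Step 3: conclusion.}
Step 2 applies to $Z^*\setminus\Sigma$ by conjugation. Hence, on $U\setminus\Sigma$, the meromorphic solutions of (\ref{inf}) form a locally constant sheaf of finite rank $d$. The set $U\setminus\Sigma$ is simply connected, so this sheaf has a basis $V_1,\ldots,V_d$ of global sections. They extend meromorphically to $U$ by Levi's theorem. This proves (i).

Let $P$ be an operator as in (ii). After clearing denominators, it defines near $p$ a section $m$ of one of the coherent $\co$-modules $F_k$. Outside $Z\cup Z^*$, the $V_i$ form a frame of the dual of the bundle $\cn$, so $m$ vanishes there. By the Nullstellensatz, $hm=0$ for some nonzero holomorphic germ $h$ at $p$. Thus $hP$ is a combination of the equations (\ref{inf}) and their derivatives.\qed

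\section{Formal and smooth CR maps}\label{sec5}
By Proposition \ref{discs}(i), Theorem \ref{main} is a consequence of the following statement.

\begin{theorem}\label{maps}
Let $M$ and $M'$ have the same dimension and the same CR dimension. If $M'$ is minimal at $p'$ and $p'\notin\ce(M')$, then the three conclusions of Theorem \ref{main} hold.
\end{theorem}

We take coordinates with $p=p'=0$, and frames $X_j$, $Y_j$ of $A$, $B$. Primes refer to $M'$. The CR equations are
\begin{equation}\label{cr}
(1-P_{A'})(f)\,X_jf=0,\qquad(1-P_{B'})(f)\,Y_jf=0 .
\end{equation}
Let $f$ be a formal solution with nonzero Jacobian determinant, and let $\ell\eta=0$ be the linearization of (\ref{cr}) at $f$. Let $\kk$ be the fraction field of $\cc[[x]]$. If $f$ converges, we may also take for $\kk$ the field of meromorphic germs. We shall use the following remark twice:
\begin{equation}\label{const}
\text{a subspace of $\kk^d$ stable under all the $\partial/\partial x_i$ has a basis in $\cc^d$.}
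\end{equation}
Indeed, the derivatives of its reduced echelon basis belong to the subspace and have zero pivot coordinates, so they vanish.

\begin{lemma}\label{pull}
There are solutions $\eta_1,\ldots,\eta_d\in\kk^N$ of $\ell\eta=0$ such that every linear differential operator over $\kk$ which annihilates them is a consequence of $\ell$. There are also operators $Q_1,\ldots,Q_d$ over $\kk$ with $Q_i\eta_j=\delta_{ij}$. In particular, the operators
\begin{equation}\label{conseq}
\frac{\partial}{\partial x_j}Q_i\qquad\text{and}\qquad Id-\sum_i\eta_iQ_i
\end{equation}
are consequences of $\ell$.
\end{lemma}
\pr Since the Jacobian is nonzero, composition with $f$ embeds in $\kk$ the field $\kk'$ of meromorphic germs at $p'$. The derivations $\partial'_j=\sum_i(df^{-1})_{ij}\,\partial/\partial x_i$ of $\kk$ commute and extend the partial derivatives of $\kk'$. By (\ref{cr}) and the equality of the CR dimensions, $Y_j=\sum_kc_{jk}Y'_k$ with an invertible matrix $(c_{jk})$ over $\kk$. The linearization of the second equation in (\ref{cr}) is
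$$P_{C'}Y_j\eta+(D_\eta P_{C'})Y_jf=\sum_kc_{jk}P_{C'}[Y'_k,\eta],$$
where the bracket is computed with the $\partial'_j$. The first equation is similar. So $\ell$ is equivalent over $\kk$ to the system (\ref{inf}) of $M'$.

Put $\eta_i=V_i\circ f$, with $V_i$ given by Theorem \ref{mero} for $M'$. An operator over $\kk$ can be written $\sum c_\nu P_\nu$, where the $P_\nu$ are operators in the $\partial'_j$ over $\kk'$, and the $c_\nu\in\kk$ are linearly independent over $\kk'$. If it annihilates the $\eta_i$, then each $P_\nu$ annihilates the $V_i$, and Theorem \ref{mero}(ii) applies.

Finally, the vectors $(P\eta_1,\ldots,P\eta_d)$, where $P$ runs over all scalar valued operators, form a subspace of $\kk^d$ stable under differentiation. If it were proper, (\ref{const}) would give a nontrivial linear relation over $\cc$ between the $\eta_i$. So it is $\kk^d$, and the $Q_i$ exist.\qed
\par\medskip
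We also need a convergence criterion in one variable. It is a version for systems of the regular singular case of Malgrange's theorem \cite{Mal}. Its proof comes after that of Theorem \ref{maps}.

\begin{lemma}\label{ode}
Let $y(t)=(y^1(t),y^2(t))\in\cc[[t]]^\nu\times\cc[[t]]^{\nu'}$ solve
$$E(t,y)=0,\qquad\dot y^1=Ly,$$
where $L$ is a constant matrix and $E$ is a $\cc^{\nu'}$-valued holomorphic germ at $(0,y(0))$. Assume that $\det E_{y^2}(t,y(t))\not\equiv0$. Assume also that the linearized system along $y(t)$ has $\nu$ solutions over $\cc((t))$ whose $y^1$-components form an invertible matrix $\Phi$. Then $y(t)$ converges.
\end{lemma}

\prof{Theorem \ref{maps}}
{\it (i) Formal maps.} Introduce variables $y_\alpha\in\cc^N$ for all multi-indices $\alpha$. Let $\crr_k$ be the ring of polynomials in the $y_\alpha$ with $1\leq|\alpha|\leq k$, with coefficients in $\cc\{x,y_0\}$, and let $\crr=\bigcup_k\crr_k$. Let $\gp$ be the ideal of those $E\in\crr$ which vanish under the substitution $y_\alpha=\partial^\alpha f$. It is stable under total derivatives and contains the equations (\ref{cr}). For a family $v=(v_\alpha)$ of elements of $\kk^N$, put
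$$\ell_E(v)=\sum_\alpha\frac{\partial E}{\partial y_\alpha}(x,f,\partial f,\ldots)\,v_\alpha,\qquad
\ct=\{v:\ \ell_E(v)=0\text{ for all }E\in\gp\}.$$

We first describe $\ct$. A family $v$ is a $\kk$-linear form on the space of differential operators. If $v\in\ct$, it annihilates all the consequences of $\ell$. By Lemma \ref{pull}, it is then uniquely of the form $\sum c_i\,j\eta_i$, where $c_i\in\kk$ and $j\eta=(\partial^\alpha\eta)_\alpha$. Let $(S_iv)_\alpha=\partial_iv_\alpha-v_{\alpha+e_i}$, and let $E_i$ be the total derivative of $E$ with respect to $x_i$. Then
$$\ell_E(S_iv)=\partial_i(\ell_E(v))-\ell_{E_i}(v),$$
so $S_i$ preserves $\ct$. On the coefficients $(c_1,\ldots,c_d)$ it acts as $\partial_i$. By (\ref{const}), $\ct$ has a basis $j\zeta_1,\ldots,j\zeta_\nu$, where the $\zeta_i\in\kk^N$ are constant combinations of $\eta_1,\ldots,\eta_d$.

Let $\ct_k$ be the space of the families $(v_\alpha)_{|\alpha|\leq k}$ annihilated by $\ell_E$ for all $E\in\gp\cap\crr_k$. We claim that the projection $\ct\to\ct_k$ is onto. For $v\in\ct_k$, the map $E\mapsto\ell_E(v)$ induces a $\kk$-valued derivation of the image of $\crr_k$ in $\kk$. As the characteristic is zero, it extends to a derivation $\delta$ of $\kk$. The ring $\crr$ is a polynomial ring over $\crr_k$, so the chain rule shows that $(\delta(\partial^\alpha f))_\alpha$ belongs to $\ct$. This family extends $v$, which proves the claim.

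Choose $\nu$ scalar components of the $y_\alpha$ which form coordinates on $\ct$, and call them $y^1$. Take $k\geq1$ larger than their orders, and let $y^2$ be the other components of order at most $k$. By the claim, $y^1$ is also a system of coordinates on $\ct_k$. Therefore we can choose a column $E$ of elements of $\gp\cap\crr_k$ such that $E_{y^2}$, evaluated at $f$, is a square matrix invertible over $\kk$. Let $\Phi$ be the invertible matrix formed by the $y^1$-components of the $j\zeta_i$.

For $a$ outside a proper algebraic subset of $\cc^N$, the line $x=ta$ annihilates neither $\det E_{y^2}$, nor the denominators of the $\zeta_i$, nor the numerator of $\det\Phi$. The series $y(t)=(\partial^\alpha f(ta))_{|\alpha|\leq k}$ solves $E(ta,y)=0$. It also solves $\dot y_\alpha=\sum_ia_iy_{\alpha+e_i}$ for the components in $y^1$. The restrictions of the $k$-jets of the $\zeta_i$ solve the linearized system. By Lemma \ref{ode}, $f(ta)$ converges.

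Write $f=\sum f_m$ with $f_m$ homogeneous of degree $m$. By Baire's theorem, there are a ball in $\cc^N$ and a constant $\kappa$ such that $|f_m|\leq\kappa^m$ on this ball for all $m\geq1$. Bernstein's inequality gives a bound of the same form on the unit ball. So $f$ converges.

\smallskip
{\it (ii) Smooth maps.} By (i), the Taylor series of the smooth map $f$ converges to a real analytic CR map $g$. The difference $\eta=f-g$ is flat at $0$, and we must show that it vanishes near $0$. We apply Lemma \ref{pull} to $g$, over the field of meromorphic germs. Let $j^k\eta$ be the list of the derivatives of $\eta$ of order at most $k$. Both $f$ and $g$ solve (\ref{cr}) and its derivatives, so Taylor's formula gives $|j^k(\ell\eta)|\lesssim|j^{k+1}\eta|^2$ for each $k$. Let $Q=(Q_1,\ldots,Q_d)$. By (\ref{conseq}), there are an integer $k$ and a holomorphic germ $h\not\equiv0$ such that, on a small real ball and outside the zeros of $h$,
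\begin{equation}\label{est}
|Q\eta|\lesssim\frac{|j^k\eta|}{|h|},\qquad
|d(Q\eta)|\lesssim\frac{|j^{k+1}\eta|^2}{|h|},\qquad
|\eta|\lesssim\frac{|Q\eta|+|j^{k+1}\eta|^2}{|h|}.
\end{equation}

Consider an open diameter of this ball on which $h\not\equiv0$. The points of the diameter at which $\eta$ is flat form a closed subset containing $0$. We show that this subset is open. Since the union of such diameters is dense, this will prove that $\eta=0$.

Let $x_0$ be a point of this subset, and let $a$ be either unit vector along the diameter. Let $q$ be the order of $h(x_0+ta)$ at $t=0$. For small $s>0$ and $\lambda_j=(1+2^{-j})/2$, define
$$\ch_j=\{x_0+ta+w:\ 0<t<\lambda_js,\ w\perp a,\ |w|<\lambda_jt^{q+1}\}.$$
On $\ch_0$ we have $|h|\gtrsim t^q$. Here and below, the constants depend neither on $j$ nor on $s$. Put
$$m=4q+4(k+1)(q+1),\qquad\mu_j=\sup_{\ch_j}t^{-m}|\eta| .$$
Since $\eta$ is flat at $x_0$, $\mu_0$ is finite and tends to $0$ with $s$.

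For a small constant $c>0$, each point of $\ch_{j+1}$ is the center of a ball of radius $c2^{-j}t^{q+1}$ contained in $\ch_j$. We rescale this ball to the unit ball and use the interpolation inequality $\|\phi\|_{C^{k+1}}\lesssim\|\phi\|_{C^0}^{3/4}\|\phi\|_{C^{4k+4}}^{1/4}$. The derivatives of $\eta$ are bounded, so on $\ch_{j+1}$
$$|j^{k+1}\eta|^2\lesssim(2^{-j}t^{q+1})^{-2(k+1)}(\mu_jt^m)^{3/2}=4^{(k+1)j}\mu_j^{3/2}t^{m+2q}.$$
By the first estimate in (\ref{est}), $Q\eta$ tends to $0$ at $x_0$ within $\ch_0$. We integrate the second along the curves $\tau\mapsto x_0+\tau a+(\tau/t)^{q+1}w$, $0<\tau\leq t$, which stay in $\ch_{j+1}$. This gives $|Q\eta|\lesssim4^{(k+1)j}\mu_j^{3/2}t^{m+q}$. The third estimate then yields, for a constant $\kappa$,
$$\mu_{j+1}\leq\kappa\,4^{(k+1)j}\mu_j^{3/2}.$$
The numbers $\tilde\mu_j=\kappa^24^{(k+1)(2j+4)}\mu_j$ satisfy $\tilde\mu_{j+1}\leq\tilde\mu_j^{3/2}$, and $\tilde\mu_0<1$ for small $s$. So $\mu_j\to0$, and $\eta$ vanishes on $\bigcap_j\ch_j$. This set is a neighborhood of the segment $\{x_0+ta:\ 0<t<s/2\}$, which proves the openness.

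\smallskip
{\it (iii) Finite jets.} Apply Lemma \ref{pull} to the identity of $M'$. By (\ref{conseq}), the formal power series solutions of (\ref{inf}) on $M'$ form a complex vector space of dimension at most $d$. Choose $k\geq1$ such that none of its nonzero elements is $O(|x|^{k+1})$.

If two invertible formal CR maps $f_1$ and $f_2$ have the same $k$-jet, then $f_1\circ f_2^{-1}=\exp V$ for a formal vector field $V=O(|x|^{k+1})$. The map $\exp(tV)$ solves the CR equations for every integer $t$, and its Taylor coefficients are polynomials in $t$. So it solves them for all $t$. Differentiating at $t=0$ shows that $V$ solves (\ref{inf}). Hence $V=0$ and $f_1=f_2$.\qed

\prof{Lemma \ref{ode}}
We first eliminate $y^2$, by the substitution used in Tougeron's implicit function theorem. Let $q$ be the order of $\det E_{y^2}(t,y(t))$, let $m=2q+1$, and let $\tilde y$ be the Taylor polynomial of $y$ of degree $m$. For $\Delta=E_{y^2}(t,\tilde y)$, the matrix $t^q\Delta^{-1}$ is holomorphic. Substitute
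$$y^1=\tilde y^1+t^m\xi,\qquad y^2=\tilde y^2+t^{q+1}\zeta,$$
and multiply $E$ by $t^{-q-1}\Delta^{-1}$. The equation $E=0$ becomes
$$\zeta+t^q\Delta^{-1}E_{y^1}(t,\tilde y)\,\xi+O(t)=0,$$
with a left side holomorphic in $(t,\xi,\zeta)$. So $\zeta$ is a holomorphic function of $(t,\xi)$ near $0$. The formal series $\xi(t)$ and $\zeta(t)$ vanish at $0$. Hence it is enough to prove that $\xi(t)$ converges, and this series solves an equation
$$t^m\dot\xi=G(t,\xi)$$
with $G$ holomorphic. The matrix $\Phi_1=t^{-m}\Phi$ satisfies $t^m\dot\Phi_1=G_\xi(t,\xi(t))\Phi_1$.

Let $c\geq0$ be an integer bounding the pole orders of $\Phi_1$ and $\Phi_1^{-1}$, and put $b=m+3c$. Let $\tilde\xi$ and $\Psi$ be the Taylor polynomials of degree $2b$ of $\xi$ and of $t^b\Phi_1$. Then $\Psi=O(t^{b-c})$ and $\Psi^{-1}=O(t^{-b-c})$, and
$$G(t,\tilde\xi)-t^m\dot{\tilde\xi}=O(t^{2b}),\qquad G_\xi(t,\tilde\xi)\Psi-t^m\dot\Psi=-bt^{m-1}\Psi+O(t^{2b}).$$
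With $\xi=\tilde\xi+\Psi z$, the equation reads $t^m\Psi\dot z=-bt^{m-1}\Psi z+O(t^{2b-2c})$, where the remainder is holomorphic in $(t,z)$. Since $1-m-(b+c)+(2b-2c)=1$, we obtain
$$t\dot z+bz=tH(t,z),\qquad z(0)=0,$$
with $H$ holomorphic. The left side multiplies the coefficient of $t^j$ by $j+b\geq1$. So $z(t)$ is majorized by the convergent solution of $z=t\widehat H(t,z)$, where $\widehat H$ is a convergent majorant of $H$.\qed

\section{$J$-holomorphic maps and real analytic domains}\label{sec6}
We first pass from the boundary values of a map to the map itself.

\begin{lemma}\label{ext}
Let $M$ be a real analytic hypersurface of $(\cx,J)$. Let $F$ be a $(J,J')$-holomorphic map from one side of $M$ to a real analytic almost complex manifold, smooth up to $M$. If $F|_M$ is real analytic, then $F$ extends across $M$ as a real analytic $(J,J')$-holomorphic map.
\end{lemma}
\pr Take local analytic coordinates in which $M$ is a hyperplane, and a constant vector field $T$ tangent to $M$ with $JT$ transversal. By the Cauchy--Kovalevskaya theorem, the equation $(JT)G=J'(G)\,TG$ has an analytic solution with $G|_M=F|_M$. The map $F$ solves the same equation, so $F$ and $G$ have the same Taylor series at each point of $M$. The analytic tensor $dG\circ J-J'\circ dG$ is then flat along $M$, and so it vanishes.

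Gluing $F$ on its side to $G$ on the other side gives a smooth $(J,J')$-holomorphic map $\widetilde F$. Let $T_1,JT_1,\ldots,T_n,JT_n$ be an analytic frame. Applying $JT_j$ to $(JT_j)\widetilde F=J'(\widetilde F)T_j\widetilde F$ shows that $\sum_j(T_j^2+(JT_j)^2)\widetilde F$ is an analytic function of the $1$-jet of $\widetilde F$. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}, so $\widetilde F$ is analytic. The local extensions agree near $M$ by analytic continuation.\qed

\prof{Theorem \ref{domains}}
Put $M=\partial\Omega$, $M'=\partial\Omega'$ and $f=F|_M$. As $F$ is proper, $f$ is a smooth CR map from $M$ to $M'$. By Proposition \ref{discs}(ii), $\ce(M')$ is empty. The non-minimal points of $M'$ form a compact set. By \cite{Nag} and \cite{NW}, this set contains an immersed disc through each of its points. A strictly plurisubharmonic function cannot attain a maximum on such a set, so it is empty. By Theorem \ref{maps} and Lemma \ref{ext}, it remains to check that the Jacobian of $f$ is nowhere flat. This is clear if $F$ is a diffeomorphism of the closures.

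Assume that $\Omega'$ is pseudoconvex. Let $\rho$ and $\rho'$ be local analytic defining functions, and write $v=\rho'\circ F=a\rho$. Pseudoconvexity gives, for $(1,0)$-vectors $\xi$ near $M'$,
$$\cll_{\rho'}(\xi)\geq-\kappa\bigl(|\rho'|\,|\xi|^2+|\xi\rho'|\,|\xi|\bigr).$$
For a local frame $X_1,\ldots,X_n$ of type $(1,0)$, we deduce
$$\sum_j\cll_v(X_j)=\sum_j\cll_{\rho'}(dF(X_j))\geq-\kappa'(|v|+|dv|).$$
The left side is a real elliptic operator applied to $v$, and $v<0$ in $\Omega$. By Hopf's lemma, $a>0$ on $M$.

Let $\delta$ be the determinant of $df:A\to A'$ in analytic frames. Up to a nonvanishing factor, the Jacobian of $f$ is $a|\delta|^2$. On $A$ we have $\cll_{\rho'}\circ df=a\cll_\rho$, and so
$$|\delta|^2\,\det(\cll_{\rho'}|_{A'})\circ f=a^{n-1}\det(\cll_\rho|_A).$$
Let $\psi$ be strictly plurisubharmonic near $M$. At a maximum of $\psi$ on a component of $M$, we have $d\psi=\lambda\,d\rho$ for some $\lambda\in\rr$, and $\lambda\cll_\rho\geq\cll_\psi>0$ on $A$. So each component of $M$ has a Levi nondegenerate point. The analytic function $\det(\cll_\rho|_A)$ is therefore nowhere flat, and the same follows for $|\delta|^2$.\qed
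\par\medskip
We end with an application which has no counterpart in the integrable case.

\begin{example}\rm
The hypersurface $M\subset\rr^6$ constructed in \cite[Section 2]{AM} is pseudoconvex, and its Levi form has rank $1$ everywhere. Its Levi kernel is spanned by two fields $L_5$ and $JL_5$, whose bracket lies at no point in this kernel. An immersed disc in $M$ would be an integral surface of the kernel, so $M$ contains no disc. By Theorem \ref{main}, every smooth CR diffeomorphism from a real analytic almost CR manifold onto an open subset of $M$ is real analytic, and its germ at any point is determined by a finite jet. This holds although $M$ has no Levi nondegenerate point.
\end{example}

\end{document}
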